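# ON THE NEGATIVITY OF THE STATIC DIELECTRIC FUNCTION AT $T=0$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The sign of the static dielectric function is examined for exact, translation invariant ground states of charges in a rigid compensating background. Two bounds are proved, both uniform in the volume. First, for any spin and statistics, an explicit test charge is connected with negative work when $r_s>33.98$, so that $\epsilon(k)$ takes negative values. This remains true when the electromagnetic field is quantized. Second, the charged Bose gas has $\epsilon(k)<0$ at all sufficiently long wavelengths for arbitrarily weak coupling. The bound in this case carries the coefficient predicted by the compressibility sum rule. Positivity of $\epsilon$ is therefore not an intrinsic stability condition.

## 1. Introduction

Kirzhnits [1] and Dolgov, Kirzhnits and Maksimov [2] argued that stability imposes only $1/\epsilon(k)\le1$, which leaves room for negative values. Cabo [3], continuing [4], argued that a homogeneous ground state must also satisfy $\epsilon(k)>0$. He identified this rule with the positivity of the work needed to connect a static charge. From a quantized treatment of the electromagnetic field he concluded that it holds whatever the dynamics of the background.

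There is good evidence against the rule. The compressibility of the electron gas is estimated to be negative for $r_s>5.25$, and that of the charged Bose gas is negative at weak coupling (see [5]). The compressibility sum rule then predicts $\epsilon<0$ at small $k$. The static response has also been computed by quantum Monte Carlo methods [6-8], most recently up to $r_s=100$ [9]. However, the sum rule presupposes a fluid with a regular long wavelength limit, which is the point disputed in [3], and the simulations concern small systems. The rigorous results on the Bose gas [10,11] establish Foldy's energy [12], but not the response. We know of no earlier proof of negative values for these ground states that is uniform in the volume.

Here two such results are proved. Atomic units are used, and the system lies in a periodic box of side $L$.

**Theorem A.** *Consider several species with charges of one sign and arbitrary masses, spins and statistics. Let $a$ and $r_s$ be the Wigner-Seitz radius and coupling defined in (6), and let $L\ge2a$. There is a neutral test charge $\sigma$, supported in a ball of radius $a$, whose second order work $\Sigma$ and vacuum self energy $\Sigma_{\rm vac}$ obey*

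$$\Sigma[\sigma]\le\Big(1-\frac{r_s}{r_*}\Big)\Sigma_{\rm vac}[\sigma],\qquad r_*=\frac{x_1^4}{12}=33.972\ldots\tag{1}$$

*Here $x_1$ is the first positive root of $\tan x=x$. In particular $\inf_k1/\epsilon(k)\le1-r_s/r_*$. The same holds in the presence of quantized photons with any ultraviolet cutoff.*

**Theorem B.** *Consider spinless bosons of unit charge and mass at density $n$. Let $\mu\simeq-0.502\,r_s^{-3/4}$ be Foldy's chemical potential, defined after (9). For all $B,\delta>0$ there is $r_0>0$ such that*

$$\frac1{\epsilon(k)}\le\frac{k^2}{16\pi n}\Big(k^2-(1-\delta)|\mu|\Big)\tag{2}$$

*for $r_s<r_0$, for every box, and for every wave vector of the box with $0<k^2\le B|\mu|$.*

Thus $\epsilon(k)<0$ throughout $0<k^2<(1-\delta)|\mu|$. Bogoliubov theory retains only the positive term $k^4/16\pi n$. With $\delta=0$, the other term is the one given by the compressibility sum rule. Neither that sum rule nor condensation is assumed.

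Theorem A is derived in Sections 2 and 3. Section 4 determines the local structure of the Bose ground state, and Section 5 uses it to prove Theorem B. The Summary comments on crystallization and on what remains open.

## 2. $\epsilon(k)<0$ and negative work

Let the particles have charges $z_j>0$ and masses $m_j$, and put $V=L^3$. The Hamiltonian is

$$H=\sum_j\frac{p_j^2}{2m_j}+4\pi\sum_{i<j}z_iz_jG(x_i-x_j),\qquad G(x)=\frac1V\sum_{k\ne0}\frac{e^{ik\cdot x}}{k^2}.$$

Let $\Psi$ be any ground state of definite total momentum, with energy $E_g$, and let $\varrho_k=\sum_jz_je^{-ik\cdot x_j}$. The dielectric function is defined as usual by

$$\frac1{\epsilon(k)}=1-\frac{4\pi}{k^2V}\sum_\pm\langle\varrho_{\pm k}\Psi,(H-E_g)^{-1}\varrho_{\pm k}\Psi\rangle.\tag{3}$$

Its value is $-\infty$ if $\varrho_{\pm k}\Psi$ overlaps a degenerate ground state. The second order work needed to connect a neutral charge $\sigma$, its self energy included, is

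$$\Sigma[\sigma]=\frac1{2V}\sum_{k\neq0}\frac{4\pi}{k^2}\frac{|\hat\sigma(k)|^2}{\epsilon(k)}.\tag{4}$$

For a degenerate level, (4) is an upper bound on that work. Setting $\epsilon=1$ gives $\Sigma_{\rm vac}$.

Let $\nu_k$ be $1/V$ times the average of the spectral measures of $H-E_g$ in the two vectors $\varrho_{\pm k}\Psi$. With $\omega_p^2=(4\pi/V)\sum_jz_j^2/m_j$, its moments are

$$\int d\nu_k=\frac{\langle|\varrho_k|^2\rangle}V=:s(k),\qquad\int\omega\,d\nu_k=\frac{k^2\omega_p^2}{8\pi},\qquad\int\frac{d\nu_k}\omega=\frac{k^2}{8\pi}\Big(1-\frac1{\epsilon(k)}\Big).$$

The second relation is the $f$-sum rule. The Schwarz inequality, used as in the infrared bounds of [13], gives

$$s(k)\le\frac{k^2\omega_p}{8\pi}\Big(1-\frac1{\epsilon(k)}\Big)^{1/2}.\tag{5}$$

A positive $\epsilon$ would therefore limit the charge fluctuations. We now show that point charges cannot respect this limit at low density.

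Put $Z_1=V^{-1}\sum z_j$ and $Z_2=V^{-1}\sum z_j^2$, and define

$$v_a=\frac{4\pi a^3}3=\frac{Z_2}{Z_1^2},\qquad r_s=\frac1{12}\Big(\frac{8\pi Z_2a^2}{\omega_p}\Big)^2.\tag{6}$$

For particles of unit charge and mass these are the usual quantities, and $L\ge2a$ holds for all $N\ge2$.

With $J(x)=\sin x/x$, let $\phi(x)=J(x_1|x|/a)-J(x_1)$ for $|x|\le a$, and $\phi=0$ outside. This is the optimizer of Nash's inequality found by Carlen and Loss [14]. It is nonnegative and continuously differentiable, and direct integration gives

$$\int\phi=|J(x_1)|v_a,\qquad\int\phi^2=\tfrac52J(x_1)^2v_a,\qquad\int|\nabla\phi|^2=\tfrac32\frac{x_1^2}{a^2}J(x_1)^2v_a.$$

For every configuration, $(\sum_jz_j\phi(x_j-y))^2\ge\sum_jz_j^2\phi(x_j-y)^2$. Averaging over $y$ and using Parseval's identity,

$$\frac1V\sum_{k\ne0}|\hat\phi(k)|^2s(k)\ge Z_2\int\phi^2-Z_1^2\Big(\int\phi\Big)^2=Z_2\frac{a^2}{x_1^2}\int|\nabla\phi|^2.\tag{7}$$

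The weights $w_k=k^2|\hat\phi(k)|^2/(V\int|\nabla\phi|^2)$ sum to one. Inserting (5) in (7) and applying the Schwarz inequality again,

$$\sum_kw_k\Big(1-\frac1{\epsilon(k)}\Big)\ge\Big(\frac{8\pi Z_2a^2}{\omega_px_1^2}\Big)^2=\frac{r_s}{r_*}.$$

For $\sigma=-\Delta\phi/4\pi$, formula (4) gives $\Sigma/\Sigma_{\rm vac}=\sum_kw_k/\epsilon(k)$. This proves (1).

## 3. $\epsilon(k)<0$ and quantized photons

Work in the Coulomb gauge and keep any finite set of transverse modes. Then $p_j$ is replaced by $p_j-z_jA(x_j)/c$, and the photon energy is added to $H$. The resolvent is compact and the total momentum of particles and photons is conserved. Hence a ground state of definite momentum exists.

A static charge still couples only to $\varrho_k$, so (3) and (4) are unchanged. Since $A(x_j)$ commutes with $\varrho_k$, the double commutator giving the $f$-sum rule is also unchanged. Inequality (7) holds in every state. Therefore (1) holds with the same constant for every cutoff, and Theorem A is proved.

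This contradicts the conclusion of Section 3 of [3]. Inequality (47) of that work treats the ground state in the presence of a source as a trial state for the problem without a source. But Gauss' law contains the source, so the two states lie in different physical subspaces and the variational principle does not compare them. Within one subspace, fixing the mean potential amounts to fixing the mean internal charge. This gives only the condition $1/\epsilon\le1$ of [1].

## 4. The charged Bose gas at weak coupling

From now on energies are measured in units of $\omega_p$ and lengths in units of $\omega_p^{-1/2}$. Then

$$H=-\frac12\sum_j\Delta_j+\frac1\rho\sum_{i<j}G(x_i-x_j),\qquad\rho=\frac NV=\frac3{4\pi}(3r_s)^{-3/4}.$$

We take $\rho$ and $L$ large. The ground state $\Psi$ is unique, positive, translation invariant and in the Sobolev space $H^2$. Brackets denote averages with weight $\Psi^2$. We write $P=\nabla\log\Psi$, and $T=\frac12\langle|P|^2\rangle$ is the kinetic energy. In Fourier integrals $dq$ means $d^3q/(2\pi)^3$.

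The quantities of Bogoliubov theory are

$$\omega=\sqrt{1+q^4/4},\qquad K_0=\frac\omega{q^2}-\frac12,\qquad S_0=\frac1{1+2K_0}=\frac{q^2}{2\omega},\tag{8}$$

and they satisfy $K_0+K_0^2=q^{-4}$. Foldy's energy density is

$$e_0=\frac12\int\Big(\omega-\frac{q^2}2-\frac1{q^2}\Big)dq=-\frac12\int q^2K_0^2\,dq<0.$$

By scaling, $\frac12\int(\sqrt{\lambda+q^4/4}-q^2/2-\lambda/q^2)dq=\lambda^{5/4}e_0$. Differentiating at $\lambda=1$ gives

$$\int\frac{S_0-1}{q^2}dq=\frac52e_0,\qquad\int q^2K_0^2S_0\,dq=-\frac{e_0}2,\qquad\int\frac{dq}{\omega^3}=-\frac52e_0.\tag{9}$$

In these units $\mu=5e_0/4\rho$.

Introduce the fluctuation field and its spectral measure,

$$\xi=\rho^{-1/2}\Big(\sum_j\delta_{x_j}-\rho\Big),\qquad\mathsf S=\frac1{V^2}\sum_{q\ne0}\langle|\hat\xi(q)|^2\rangle\,\delta_q.$$

For $Q\ge1$ let $g_Q(q)=q^{-2}(1+q^2/Q^2)^{-3/4}$, and put $\|\xi\|_*^2=V^{-1}\sum_{q\ne0}g_1|\hat\xi|^2$. This norm dominates the $H^{-7/4}$ norm.

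Let $v_Q$ have Fourier transform $q^{-2}-g_Q$, which is at most $(q^2+Q^2)^{-1}$. The function $(1+q^2/Q^2)^{-3/4}$ is the transform of a radial probability density of unbounded support. Newton's theorem therefore gives $v_Q\ge0$, and $v_Q(x)\ge 1/(C|x|)$ for $|x|\le1/Q$.

Functions on $\mathbb R^3$ are periodized when used in the box. For $w$ with mean value $\bar w$, define $W[w]=\rho^{-1}\sum_{i\ne j}(w-\bar w)(x_i-x_j)$. Then

$$E_g=T+\frac12\langle W[v_Q]\rangle+\frac V2\int g_Q\,d\mathsf S-\frac12\sum_{q\ne0}g_Q(q).\tag{10}$$

We first control short distances.

**Lemma 1.** *If $w\ge0$ and $|\hat w(q)|\le A/(q^2+Q^2)$ for all $q$, then*
$$\langle W[w]\rangle\ge-C_AQ^{-1/4}\big(T+\langle\|\xi\|_*^2\rangle+V\big).$$

*Proof.* Write $w-\bar w=\operatorname{div}F$ with $\hat F=-iq\hat w/q^2$, and put $b=Q^{-1/4}$. Let

$$U_i=\rho^{-1}\sum_{j\ne i}F(\cdot-x_j),\qquad U=\rho^{-1/2}F*\xi.$$

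Then $W[w]=\sum_i\operatorname{div}U_i(x_i)$, and

$$\operatorname{div}U_i\ge-AQ^{-2},\qquad\|U\|_{H^1}^2\le Cb^2\rho^{-1}\|\xi\|_*^2,\qquad\|U-U_i\|_{H^1}^2\le C/(Q\rho^2).$$

Take a smooth partition of unity $\theta_B$ subordinate to cubes $B$ of side about one, with bounded overlap. Let $B'$ be the union of the cubes meeting $B$. Fix all coordinates except $x_i$, and let $f$ be $\Psi$ as a function of $x_i$. Put $y_B=\|U_i\|_{H^1(B)}$ and call $B$ good if $y_B\le b$. With $\Theta=\sum_{\rm good}\theta_B$,

$$\int f^2\operatorname{div}U_i=\int(1-\Theta)f^2\operatorname{div}U_i-2\int\Theta f\,\nabla f\cdot U_i-\int f^2\,U_i\cdot\nabla\Theta.$$

The first term is at least $-Ab\sum_{\rm bad}\int_Bf^2$. By Sobolev's inequality, a good cube contributes at most $Cy_B\|f\|_{H^1(B)}\|\nabla f\|_{L^2(B)}$ to the modulus of the second. The third involves only good cubes that meet a bad one, each contributing at most $Cb\|f\|^2_{H^1(B)}$. Hence

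$$\int f^2\operatorname{div}U_i\ge-Cb\int|\nabla f|^2-\frac Cb\sum_B\min(y_B,b)^2\int_{B'}f^2.$$

Integrate over the other coordinates and sum over $i$. Replacing $U_i$ by $U$ in $y_B$ costs at most $CbV$. It remains to bound $\sum_Bn_B\min(y_B,b)^2$, where $n_B$ counts the particles in $B'$.

Cubes with $n_B\le C_0\rho$ contribute at most $C\rho\|U\|^2_{H^1}\le Cb^2\|\xi\|^2_*$. For the other cubes, take a smooth bump $\tilde\theta_B\ge1_{B'}$. If $C_0$ is large, then $n_B\le2\sqrt\rho\,\xi(\tilde\theta_B)$, and so $n_B\le n_B^2/C_0\rho\le C\xi(\tilde\theta_B)^2$. These cubes also contribute at most $Cb^2\|\xi\|_*^2$. ∎

The constant trial function gives $E_g\le0$. Since $g_Q\ge g_1$, Lemma 1 and (10) with a large fixed $Q$ yield

$$T+\langle\|\xi\|_*^2\rangle\le CV.\tag{11}$$

Taking instead $Q=1/\ell\ge1$ in (10), and using the lower bound on $v_Q$,

$$\Big\langle\frac1\rho\sum_{i\ne j}\frac{1(|x_i-x_j|\le\ell)}{|x_i-x_j|}\Big\rangle\le CV(\ell^{-1}+\rho\ell^2).\tag{12}$$

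For a vector field $v$, possibly depending on the configuration, put $v^\sharp=(\rho^{-1/2}v(x_j))_{j\le N}$. Then

$$v^\sharp\cdot v'^\sharp=\int v\cdot v'+\rho^{-1/2}\int(v\cdot v')\,\xi.\tag{13}$$

By (11), the last term is $O(\rho^{-1/2}V)$ in the mean whenever $\langle\|v\cdot v'\|^2_{H^2}\rangle=O(V)$.

**Lemma 2.** *Every sequence with $\rho,L\to\infty$ has a subsequence with the following properties.*

*(i) The periodic extension of $\xi$ converges in law, in $H^{-2}(\mathbb R^3)$ with weight $(1+x^2)^{-1}$. The limit $\xi_\infty$ is a centered stationary field with spectral density $S_0$.*

*(ii) $\int F\,d\mathsf S\to\int FS_0\,dq$ if $F$ is continuous off the origin and $|F|\le Cg_1$. The function $F$ may vary along the sequence if it keeps this bound and converges locally uniformly off the origin.*

*(iii) $\lim|\langle W[v_Q]\rangle|/V\le CQ^{-1/4}$ for every integer $Q\geq1$.*

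*(iv) For each $\delta>0$ there is a field $p=-\nabla\kappa*\tau_0(\kappa*\xi)$ with $\limsup\langle|P-p^\sharp|^2\rangle/V\le\delta$. Here $\kappa\in C_c^\infty$, and $\tau_0$ is bounded with bounded derivatives. Evaluated on $\xi_\infty$, the field $p$ is within $\delta$ in mean square of the field $p_0$ with transform $-iqK_0\hat\xi_\infty$.*

*Proof.* We first show that $\limsup E_g/V\le e_0$, by a pair trial state as in [11]. In Fock space, take a coherent zero mode with mean occupation $(1-\delta)N$. Squeeze the pairs $\pm q$ with continuous occupations $n_q$, compactly supported off the origin. Wick's theorem gives the energy

$$\sum_{q\ne0}\Big[\frac{q^2}2n_q+\frac{1-\delta}{q^2}\Big(n_q-\sqrt{n_q(1+n_q)}\Big)\Big]+O(V/\rho).$$

At fixed coupling $1/\rho$, the ground energy $E_{N'}$ of $N'$ particles is nonpositive and nonincreasing in $N'$, as one sees by adding a particle in the constant state. For $N'>N$, splitting $G$ as in (10) with $Q=1$ gives $E_{N'}\ge-CN'^2/N$. The trial particle number has variance $O(N)$ and mean below $(1-\delta/2)N$. The sectors $N'>N$ thus contribute at least $-C_\delta$, so $E_g$ exceeds the trial energy by at most $C_\delta$. Optimizing $n_q$ and letting $\delta\to0$ gives the claim.

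By (11) and translation invariance, the laws of $\xi$ are tight in the stated space. Pass to a subsequence along which they converge, $\mathsf S$ converges vaguely, $T/V\to t$, and each term of (10) divided by $V$ converges for all integer $Q$. Let $\mathsf S_\infty$ be the spectral measure of $\xi_\infty$. Fatou's lemma for the variables $\xi(f)^2$ shows that $\mathsf S_\infty$ is bounded by the vague limit of $\mathsf S$. By (11), that limit has no atom at the origin. Hence

$$\int F\,d\mathsf S_\infty\le\liminf\int F\,d\mathsf S\quad\text{for }F\ge0\text{ continuous off the origin}.\tag{14}$$

Let $\kappa$ be real and even, put $\eta=\kappa*\xi$, and take $p$ as in (iv). Integration by parts gives

$$\tfrac12\langle|P-p^\sharp|^2\rangle=T+\tfrac12\langle\operatorname{div}p^\sharp+|p^\sharp|^2\rangle,$$

$$\operatorname{div}p^\sharp=-\int\tau_0(\eta)\Delta\eta-\int\tau_0'(\eta)\big(\|\nabla\kappa\|_2^2+\rho^{-1/2}|\nabla\kappa|^2*\xi\big).$$

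Use (13), divide by $V$ and pass to the limit. This is allowed because the integrands grow at most linearly in $\xi$. Then let $\tau_0$ tend to the identity, with $|\tau_0'|\le1$. With $K=\hat\kappa^2$, the result is

$$\mathcal R(K):=t+\frac12\int q^2(K+K^2)\,d\mathsf S_\infty-\frac12\int q^2K\,dq\ge0.\tag{15}$$

By density, (15) holds for all even $K\ge0$ such that $q^2(K+K^2)$ is integrable for both measures.

Define $K_Q>0$ by $q^2(K_Q+K_Q^2)=g_Q$, so that $K_Q\uparrow K_0$. Put

$$d_Q=\lim\int g_Q\,d\mathsf S-\int g_Q\,d\mathsf S_\infty,\qquad\mathsf w_Q=\lim\langle W[v_Q]\rangle/V.$$

Equation (10) becomes

$$\lim\frac{E_g}V=\mathcal R(K_Q)+\frac{d_Q+\mathsf w_Q}2-\frac12\int q^2K_Q^2\,dq.$$

The left side is at most $e_0$, and the last term, with its sign, is at least $e_0$. Also $\mathcal R\ge0$, $d_Q\ge0$, and $\mathsf w_Q\ge-CQ^{-1/4}$ by Lemma 1. So these three quantities are all $O(Q^{-1/4})$, which proves (iii).

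By (14), $0\le d_1\le d_Q$, hence $d_1=0$. Applying (14) to $Cg_1\pm F$ gives $\int F\,d\mathsf S\to\int F\,d\mathsf S_\infty$. The measures $g_1\mathsf S$ are then tight off the origin, which covers varying $F$.

Next take $h\in C_c^\infty(\mathbb R^3\setminus0)$ even. For small $|s|$, uniformly in $Q$, we have $\mathcal R(K_Q+sh)\ge0$. Letting $Q\to\infty$, the term linear in $s$ must vanish. This says $(1+2K_0)\,d\mathsf S_\infty=dq$, and proves (i) and (ii).

Finally, $\mathcal R(K_Q)\to0$ fixes $t$ and gives $\mathcal R(K)=\frac12\int q^2(K-K_0)^2S_0\,dq$. Choosing $\kappa$ to make this small, and $\tau_0$ close to the identity, proves (iv). ∎

## 5. $\epsilon(k)<0$ and backflow

If Theorem B failed, it would fail along a sequence with $\rho\to\infty$ and $\sqrt\rho\,|k|\to\beta<\infty$. Then $L\to\infty$. We may assume that Lemma 2 applies and that $\hat k=k/|k|$ converges. It suffices to prove

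$$\limsup\frac{\rho}{k^2\epsilon(k)}\le\frac{\beta^2}4+\frac5{16}e_0.\tag{16}$$

We use a variation that displaces the particles. A plain longitudinal displacement gives the known third moment bound [15], which has the wrong sign here. We add a backflow, in the spirit of [16], which relaxes the shear part of the strain. Expanding a Coulomb energy along a displacement is also a standard method for classical gases [17].

*The trial displacement.* Take real even $\gamma,f\in C_c^\infty$, and put $\chi(x)=e^{-\sqrt{1+x^2}}$. Define

$$(f_1,f_2,f_3)=(f,\Delta\gamma,\chi),\qquad\eta_m=f_m*\xi,\qquad\tau(\eta)=\eta_1\,\theta(\eta/M),$$

where $\theta\in C_c^\infty(\mathbb R^3)$ equals one near the origin. Put

$$c(x)=\cos k\cdot x,\qquad u(x)=\hat k\,\frac{\sin k\cdot x}{|k|},\qquad Y=\nabla\gamma*\big(c\,\tau(\eta)\big).$$

Particle $j$ is displaced by $sX_j$, where $X_j=u(x_j)+\rho^{-1/2}Y(x_j)$. The field $Y$ and its derivatives are bounded. Constants may now depend on $\gamma,f,M$. We abbreviate $\alpha(q)=q^2\hat\gamma\hat f$ and $\zeta=\hat k\cdot q/|q|$.

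For small $s$ the displacement is a diffeomorphism of configuration space. Let $\Psi_s$ be the unitary transport of $\Psi$. Its derivative $\Psi'$ at $s=0$ exists in $H^1$ and is orthogonal to $\Psi$. Its energy is $E_g+s^2\mathcal E+o(s^2)$, with $\mathcal E=\langle\Psi',(H-E_g)\Psi'\rangle$.

Let $O=\sum_jc(x_j)$. By (3),

$$1-\frac1\epsilon=\frac4{Nk^2}\langle O\Psi,(H-E_g)^{-1}O\Psi\rangle.$$

Moreover,

$$2\langle O\Psi,\Psi'\rangle=\langle X\cdot\nabla O\rangle=-\frac N2-k^2y,\qquad y=\Big\langle\rho^{-1/2}\sum_ju(x_j)\cdot Y(x_j)\Big\rangle.$$

The Schwarz inequality gives $1-1/\epsilon\ge(N/4k^2+y)/\mathcal E$. That is,

$$\frac1{\epsilon(k)}\le\frac{V\Gamma}{\mathcal E},\qquad V\Gamma:=\mathcal E-\frac N{4k^2}-y.\tag{17}$$

Note that $y=O(\sqrt\rho\,V/|k|)=o(N/k^2)$.

Let $D$ be the $3N\times3N$ Jacobian matrix of $X$. After a change of variables, the kinetic energy of $\Psi_s$ is

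$$\tfrac12\big\langle|(1+sD^{\mathsf T})^{-1}(P-\tfrac12\nabla\log\det(1+sD))|^2\big\rangle.$$

Thus $\mathcal E=\mathcal E_{\rm kin}+\mathcal E_{\rm pot}$, with

$$\mathcal E_{\rm kin}=\Big\langle\tfrac12\big|D^{\mathsf T}P+\tfrac12\nabla\operatorname{tr}D\big|^2+DP\cdot\big(D^{\mathsf T}P+\tfrac12\nabla\operatorname{tr}D\big)+\tfrac14P\cdot\nabla\operatorname{tr}D^2\Big\rangle,\tag{18}$$

$$\mathcal E_{\rm pot}=\frac1{4\rho}\Big\langle\sum_{i\ne j}(X_i-X_j)\cdot G''(x_i-x_j)(X_i-X_j)\Big\rangle.\tag{19}$$

Here $G''$ is the Hessian of $G$. The expansion (19) is legitimate because $|X_i-X_j|\le C|x_i-x_j|$. We evaluate both terms along the sequence at fixed $M$, and then let $M\to\infty$.

*The kinetic term.* The blocks of $D$ are

$$D_{jl}=\delta_{jl}\big(c\,\hat k\hat k^{\mathsf T}+\rho^{-1/2}Y'\big)(x_j)+\rho^{-1}b(x_j,x_l),$$

$$b(x,x')=\sum_m\int\nabla\gamma(x-y')\otimes\nabla f_m(x'-y')\,c(y')\,\partial_m\tau(\eta(y'))\,dy',$$

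where $Y'$ is the spatial Jacobian of $Y$.

All derivatives of $\gamma$ and $f_m$ are $O(\chi)$. Whenever $\eta(y')\in\operatorname{supp}\tau$, the bound on $\eta_3$ gives $\sum_j\chi(x_j-y')\le C\rho$. Schur's test therefore gives $\|D\|\le C$. For the same reason,

$$|(F*A)^\sharp|^2\le C\int|A|^2\tag{20}$$

if $|F|\le C\chi$ and $A(y')$ vanishes unless $\eta(y')\in\operatorname{supp}\tau$.

Substituting $\rho^{-1}\sum_j\delta_{x_j}=1+\rho^{-1/2}\xi$, we obtain

$$\operatorname{tr}D=\sum_jc(x_j)+\int c\,\tau\,\eta_2+\int\operatorname{tr}b(x,x)\,dx+R_1,$$

$$\begin{aligned}\operatorname{tr}D^2={}&\sum_jc(x_j)^2+2\int c\,(\hat k\cdot Y'\hat k)\,\xi+\int\operatorname{tr}Y'^2-2\sqrt\rho\,k^2\hat\gamma(k)\int c^2\tau\\&+2\int c\,\hat k\cdot b(x,x)\hat k\,dx+\iint\operatorname{tr}b(x,x')b(x',x)\,dx\,dx'+R_2.\end{aligned}$$

Each term of $R_1$ and $R_2$ has a prefactor $\rho^{-1/2}$. It contains at most one integration against $\xi$, and any remaining normalized particle sum is bounded by the cutoff on $\eta_3$.

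The gradient of a functional of $\xi$ is $(\nabla\,\delta/\delta\xi)^\sharp$ applied to it. So the gradients of $R_1,R_2$ are sums of fields as in (20), with $\langle\int|A|^2\rangle\le C\rho^{-1}(V+\langle\|\xi\|^2_*\rangle)=o(V)$. The term with $\sqrt\rho\,k^2\to0$ is negligible too. All other gradients have mean square $O(V)$, since $\sqrt\rho\,\nabla c$ is bounded.

By Lemma 2(iv) we may replace $P$ by $p^\sharp$ in (18), with an error $O(\sqrt\delta\,V)$. By (20), up to mean square errors $o(V)$, we have $Dp^\sharp=(\mathcal Dp)^\sharp$ and $D^{\mathsf T}p^\sharp=(\mathcal D^{\mathsf T}p)^\sharp$. Here $\mathcal D$ is $c\,\hat k\hat k^{\mathsf T}$ plus the integral operator with kernel $b$.

The fields that remain are bounded with their derivatives, except for the one representing $\nabla\operatorname{tr}D^2$. That one grows linearly in $\xi$ and is paired with the bounded field $p$. Thus (13) turns (18) into a spatial average of continuous, exponentially localized functionals of $\xi$, of at most linear growth.

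Around a point $x$, replace $c$ by the constant $\cos\varphi$, where $\varphi=k\cdot x$, and $\sqrt\rho\,\nabla c$ by $-\beta\hat k\sin\varphi$. The error is $o(1)$, and $\varphi$ is uniformly distributed as $x$ ranges over the box. Lemma 2(i) and (11) now allow passage to $\xi_\infty$. Next let $\delta\to0$, so that $p\to p_0$.

Finally let $M\to\infty$. The gradients of the traces containing $b$ vanish, because $\partial^2\tau=O(1/M)$. In the other terms $\tau$ is replaced by $\eta_1$, by dominated convergence in mean square, since $|\tau|\le C|\eta_1|$ and $|\partial\tau|\le C$. In Fourier notation the limits are

$$\mathcal D=\mathcal D^{\mathsf T}=\cos\varphi\,\big(\hat k\hat k^{\mathsf T}+\alpha\,qq^{\mathsf T}/q^2\big),\qquad p_0=-iqK_0\hat\xi_\infty,$$

$$\nabla\operatorname{tr}D\to-2iq\alpha\cos\varphi\;\hat\xi_\infty,\qquad\nabla\operatorname{tr}D^2\to2iq(\alpha^2-2\alpha\zeta^2)\cos^2\varphi\;\hat\xi_\infty.$$

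The last two fields also have the constant parts $-\beta\hat k\sin\varphi$ and $-\beta\hat k\sin2\varphi$. Since $\xi_\infty$ is centered, these contribute only $\frac18\beta^2\sin^2\varphi$ to (18). Averaging over $\varphi$ and using $K_0+K_0^2=q^{-4}$,

$$\frac{\mathcal E_{\rm kin}}V\to\frac{\beta^2}{16}+\frac12\int S_0\Big[\frac32q^2K_0^2\zeta^2+\frac{3\alpha\zeta^2}{q^2}+\alpha^2\Big(\frac3{2q^2}+\frac{q^2}2\Big)\Big]dq.\tag{21}$$

*The potential term quadratic in $u$.* By translation invariance, this part of (19) equals

$$\frac{N-1}{4k^2}+\frac14\langle W[h]\rangle,\qquad h(x)=\frac{1-\cos k\cdot x}{k^2}(\hat k\cdot\nabla)^2G(x).$$

The term $1/4k^2\le CL^2$ is $o(V)$. Put $\nu(q)=\zeta^2$, with $\nu(0)=0$. Then

$$\hat h(q)=\frac{\nu(q+k)+\nu(q-k)-2\nu(q)}{2k^2}\to\frac{1-5\zeta^2+4\zeta^4}{q^2},\qquad|\hat h|\le C/q^2.$$

Let $\chi_0$ be a smooth cutoff, supported in the unit ball and equal to one near the origin. Let $h_Q$ be $\chi_0(Qx)$ times the expression for $h$ with $G$ replaced by $1/4\pi|x|$. Its derivatives of order $m$ are $O(|x|^{-1-m})$. Hence $|h_Q|\le Cv_Q$ and $|\hat h_Q|\le C/(q^2+Q^2)$.

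Lemma 1 applied to $Cv_Q\pm h_Q$, together with Lemma 2(iii), gives

$$\limsup|\langle W[h_Q]\rangle|/V\le CQ^{-1/4}.$$

At large $q$, the difference $\hat h-\hat h_Q$ is the second difference quotient of a rapidly decreasing smooth function. It is thus bounded by $C_Qg_1$, and Lemma 2(ii) applies to it. Letting $Q\to\infty$ and using (9),

$$\frac{\langle W[h]\rangle}{4V}\to\frac14\int\frac{1-5\zeta^2+4\zeta^4}{q^2}(S_0-1)\,dq=\frac{e_0}{12}.\tag{22}$$

*The potential terms containing $Y$.* For $Z=u$ or $Z=Y$, put

$$w_Z(x,x')=(Y(x)-Y(x'))\cdot G''(x-x')(Z(x)-Z(x')).$$

Let $\Lambda(x,x')=G''(x-x')(u(x)-u(x'))$. Since $u$ is longitudinal, $\int\Lambda(x,x')\,dx'=u(x)$. Since $Y$ is a gradient, $\iint w_Y=2\int|Y|^2$. Expanding both particle sums in $\xi$, the rest of (19) is exactly

$$y+\Big\langle\int Y\cdot\Lambda\xi+\frac12\int|Y|^2\Big\rangle+\Big\langle\frac{I_u+I'}{2\sqrt\rho}+\frac{I_Y}{4\rho}\Big\rangle,\tag{23}$$

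where

$$I_Z=\iint_{x\ne x'}w_Z\,\xi(dx)\xi(dx'),\qquad I'=\iint w_Y\,\xi(dx)\,dx'.$$

Let $\Pi(q)=qq^{\mathsf T}/q^2$, with $\Pi(0)=0$. Then $\Lambda\xi=\sum_\pm e^{\pm ik\cdot x}\,m_\pm(-i\nabla)\xi$, where

$$m_\pm(q)=\pm\frac{(\Pi(q\pm k)-\Pi(q))\hat k}{2i|k|}\to\frac{\zeta\hat k+(1-2\zeta^2)q/|q|}{2i|q|},\qquad|m_\pm|\le\frac C{|q|}.\tag{24}$$

We show that the last bracket in (23) is $o(V)$. Split $G$ into $\chi_0(x)/4\pi|x|$ and a smooth remainder.

For the remainder, convolution with the Hessian maps $H^{-2}$ boundedly into $H^2$. Multiplication by $Y$ is bounded on both spaces. The remainder's version of (24) decreases rapidly at large $q$, so its $\Lambda\xi$ has $H^2$ norm at most $C\|\xi\|_*$. The remainder thus contributes $O(V)$ to the means of $|I_u|$, $|I_Y|$ and $|I'|$.

For the singular part, $w_Z$ is supported in $|x-x'|\le1$, and its derivatives of order $m$ are $O(|x-x'|^{-1-m})$. The function $\int w_Y\,dx'$ has bounded derivatives, so $\langle|I'|\rangle=O(V)$.

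To bound $I_Z$, cut $w_Z$ smoothly at distance $\ell$. By (12), the inner piece contributes at most $CV(\ell^{-1}+\rho\ell^2)$. By Schur's test, the outer piece has norm $O(1)$ on $L^2$ and norm $O(\ell^{-2})$ from $H^{-2}$ to $H^2$. Interpolation bounds its contribution by $C\ell^{-7/4}\|\xi\|_*^2$. With $\ell=\rho^{-4/15}$ we get $\langle|I_Z|\rangle\le C\rho^{7/15}V=o(\sqrt\rho\,V)$, as required.

In $\int Y\cdot\Lambda\xi$, move $\nabla\gamma$ onto $\Lambda\xi$. The resulting multipliers have squares bounded by $Cg_1$. By Lemma 2(ii), their action on $\xi$ can be approximated in mean square, along the sequence, by convolution with fixed test functions. The passage to $\xi_\infty$ and to $M\to\infty$ is then the same as for the kinetic term. The limit of $Y$ has transform $iq\,q^{-2}\alpha\cos\varphi\;\hat\xi_\infty$, and so

$$\frac1V\Big\langle\int Y\cdot\Lambda\xi+\frac12\int|Y|^2\Big\rangle\to\frac12\int\frac{S_0}{q^2}\Big[-\alpha(1-\zeta^2)+\frac{\alpha^2}2\Big]dq.\tag{25}$$

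*The resulting bound.* The large terms $N/4k^2$ and $y$ cancel in $\Gamma$. Adding (21), (22) and (25), and using (8) and (9),

$$\Gamma\to\frac{\beta^2}{16}-\frac{e_0}{24}+\frac12\int\Big[\omega\alpha^2+\frac{4\zeta^2-1}{2\omega}\,\alpha\Big]dq.\tag{26}$$

Without backflow ($\alpha=0$) this is positive. The minimizer is $\alpha=(1-4\zeta^2)/4\omega^2$. It can be approximated in $L^2(\omega\,dq)$ by functions $q^2\hat\gamma\hat f$: first take $\hat\gamma$ smooth and compactly supported off the origin, with $\hat f=1$ on its support, and then approximate $\gamma$ and $f$ in the Schwartz topology.

The angular mean of $(4\zeta^2-1)^2$ is $23/15$. By (9), the infimum of (26) is therefore

$$\frac{\beta^2}{16}-\frac{e_0}{24}+\frac{23e_0}{192}=\frac{\beta^2}{16}+\frac{5e_0}{64}.$$

For each fixed trial field $\Gamma$ stays bounded, so $\mathcal E=(N/4k^2)(1+o(1))$. Then (17) gives

$$\limsup\frac{\rho}{k^2\epsilon(k)}\le4\limsup\Gamma.$$

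Taking the infimum over trial fields proves (16). Since $\mu=5e_0/4\rho$, restoring atomic units gives (2). This completes the proof of Theorem B.

## 6. Summary

Exact translation invariant ground states can have a negative static dielectric function, uniformly in the volume. This occurs for every statistics when $r_s>r_*$, with or without quantized photons. For bosons it also occurs at all sufficiently small $r_s$, over a whole interval of long wavelengths. The positive work condition of [3,4] thus tests the stability of a background with no rigidity of its own. It is not a condition on the charged particles.

It was suggested in [3] that homogeneity is lost as soon as $\epsilon$ becomes negative. The threshold $r_*$ lies well below the numerical estimates $r_s\simeq87$ to $113$ for Wigner crystallization quoted in [9]. In the Bose gas, the negative values appear where the fluctuation spectrum tends to the continuous function $S_0$. The absence of long range order is neither used nor proved here.

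Several questions remain open. The value $r_*$ is a sufficient threshold, and the expected onset for electrons is near $5.25$. The inequality opposite to (2) has not been proved. Bosons at intermediate densities, mixtures with charges of both signs, and finite temperatures are not covered.
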